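# Carleson's theorem for singular integrals with rough kernels

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification.* Primary 42B20, 42B25.

**Abstract.** We prove $L^p$ bounds, $1<p<\infty$, for the polynomial Carleson operator with kernel $h(|y|)\Omega(y')|y|^{-n}$, $n\ge2$. Here $\Omega$ has mean zero, and otherwise $h$ and $\Omega$ satisfy only size conditions. All real polynomial phases of bounded degree are allowed. The estimates extrapolate to Zygmund classes. They also give $L^2$ bounds for rough singular Radon transforms whose coefficients are arbitrary measurable functions.

## 1. Introduction

Fix $n\ge2$. We consider kernels $K(y)=h(|y|)\Omega(y')|y|^{-n}$ on $\mathbb R^n$, where $y'=y/|y|$, the function $\Omega\in L^1(S^{n-1})$ satisfies
$$\int_{S^{n-1}}\Omega\,d\sigma=0,\tag{1.1}$$
and $h$ lies in one of the classes $\Delta_s$, $s\ge1$, defined by the finiteness of
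$$\|h\|_{\Delta_s}=\sup_{k\in\mathbb Z}\Big(\int_{2^{k-1}}^{2^k}|h(t)|^s\,\frac{dt}t\Big)^{1/s}.$$
For an integer $D\ge1$, the polynomial Carleson operator is
$$\mathcal Cf(x)=\sup_{\deg Q\le D}\ \sup_{0<\epsilon<\epsilon'}\Big|\int_{\epsilon<|y|\le\epsilon'}f(x-y)e^{iQ(y)}K(y)\,dy\Big|,\tag{1.2}$$
where $Q$ runs over real polynomials on $\mathbb R^n$. We write $q'=q/(q-1)$.

Singular integrals with a rough radial factor were introduced by R. Fefferman [11], and their $L^p$ theory was developed by Namazi [16] and by Duoandikoetxea and Rubio de Francia [8]. Fan and Pan [9], Al-Salman and Pan [1] and Sato [19] treated the singular Radon transforms $\int f(x-P(y))K(y)\,dy$, uniformly in the coefficients of the polynomial mapping $P$. For odd $P$, Sato obtained the bound $C_pq's'\|\Omega\|_q\|h\|_{\Delta_s}$, also for maximal truncations, and extrapolated it. Uniformity in the coefficients corresponds to a supremum over polynomial phases outside the norm. In (1.2) the supremum is inside.

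For regular kernels, (1.2) was bounded by Carleson [5], Hunt [14] and Sjölin [20] when $D=1$, by Stein and Wainger [21] for phases without linear terms, and by Lie [15] and Zorin-Kranich [22] in general; see also [3]. When $h=1$, some rough $\Omega$ are accessible: the method of rotations reduces odd $\Omega$ to Lie's theorem, and Ding and Liu [7] treated phases without linear terms. Smooth kernels carried by a paraboloid are studied in [17], [2] and [13]. To our knowledge, no bound for (1.2) was known for a general bounded $h$, even with $D=1$ and smooth $\Omega$. Our main result is the following.

**Theorem 1.** *Let $q,s\in(1,2]$, let $\Omega\in L^q(S^{n-1})$ satisfy (1.1), and let $h\in\Delta_s$. Then for $1<p<\infty$,*
$$\|\mathcal Cf\|_p\le C(q'+s')^3\|\Omega\|_q\|h\|_{\Delta_s}\|f\|_p,$$
*where $C$ depends only on $n$, $D$ and $p$.*

The size and Fourier decay of the kernel, which drive [8] and [19], are not enough for this. Consider $e^{i|y|^2}|y|^{-n}\chi_{\{|y|>1\}}$. Its dyadic pieces have power Fourier decay, and convolution with it is bounded on $L^p$ for $1<p<\infty$. But if $f(x)=e^{-i|x|^2}\chi_{\{|x|<2N\}}$, the linear phase $Q(y)=-2x\cdot y$ produces the value $c\log N$ whenever $|x|<N$. A rough $h$ may contain many such oscillations, different ones at each scale. So Theorem 1 involves quadratic modulations even when $D=1$.

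Put $h_1=h\chi_{\{|h|\le2\}}$ and $h_b=h\chi_{\{2^{b-1}<|h|\le2^b\}}$ for $b\ge2$. The class $\mathcal N_a$ of [19] consists of the $h$ with $\sum_bb^a\|h_b\|_{\Delta_1}<\infty$. Extrapolation gives:

**Theorem 2.** *If $\Omega\in L(\log L)^3(S^{n-1})$ satisfies (1.1) and $h\in\mathcal N_3$, then $\mathcal C$ is bounded on $L^p(\mathbb R^n)$ for $1<p<\infty$.*

We do not claim that the exponent $3$ is optimal. For $Q=0$, the exponent $1$ suffices [19].

On $L^2$, the coefficients of a singular Radon transform along a graph may now vary arbitrarily from point to point.

**Theorem 3.** *Let $\Omega,h$ be as in Theorem 1 or 2. Let $P_x:\mathbb R^n\to\mathbb R^d$ be polynomial mappings of degree at most $D$ that depend measurably on $x\in\mathbb R^n$, and let $\Gamma:(0,\infty)\to\mathbb R^d$ be measurable. Then the operators*
$$f\mapsto\int_{\epsilon<|y|\le\epsilon'}f\big(x-y,\ z-P_x(y)-\Gamma(|y|)\big)K(y)\,dy$$
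*are bounded on $L^2(\mathbb R^n\times\mathbb R^d)$, uniformly in $P_x,\Gamma,d,\epsilon,\epsilon'$.*

In Section 2 we prove Theorem 1 from two lemmas. The scheme of densities, trees and removed layers is due to C. Fefferman [10], and was adapted to polynomial phases in [15] and [22]. Becker [2] combined it with Fourier decay estimates. Our main change is to measure phases *modulo radial polynomials*, which $h$ can absorb. This requires two new estimates. Lemma 1 controls the supremum over radial modulations. Lemma 2 shows that the operator at one scale is small unless, on a substantial set, the phases agree modulo radial polynomials with a single polynomial modulation of $f$. Theorems 2 and 3 are proved in Section 3, and the two lemmas in Sections 4 and 5.

The constants $C$ and $c>0$, and those implied by $\lesssim$, may change from line to line. They depend only on $n$, $D$ and the exponents $p,r,\varrho$ of the function spaces involved.

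## 2. Proof of Theorem 1

We shall prove the following estimate.

**Proposition.** *Suppose that (1.1) holds and that, for an integer $m\ge1$,*
$$\|\Omega\|_1\le1,\qquad\|h\|_{\Delta_1}\le1,\qquad\|\Omega\|_\infty\|h\|_\infty\le2^m.\tag{2.1}$$
*Then $\|\mathcal Cf\|_p\lesssim m^3\|f\|_p$ for $1<p<\infty$.*

To deduce Theorem 1, let $\|\Omega\|_q=\|h\|_{\Delta_s}=1$. Split $h$ into its parts on $\{|h|\le1\}$ and on $\{2^{(b-1)s'}<|h|\le2^{bs'}\}$, $b\ge1$. The $b$-th part has $\Delta_1$ norm at most $2^{1-b}$ and is bounded by $2^{bs'}$. Split $\Omega$ in the same way, with $q'$ and an index $a$, and subtract from each part its mean. The Proposition bounds the contribution of the pair $(a,b)$ by $C2^{-a-b}(a+b+1)^3(q'+s')^3$, which is summable.

We assume (1.1) and (2.1) for the rest of this section.

### Notation and two lemmas

A dyadic cube $I$ has side $2^{k(I)}$, and $k(I)$ is its scale. Let $I_k(x)$ be the cube of scale $k$ containing $x$. Let $\mathbb E_k$ be the averaging operator over cubes of scale $k$, and $\mathbb D_k=\mathbb E_{k-1}-\mathbb E_k$. The Hardy–Littlewood maximal operator is $M$. Put
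$$K_k=K\chi_{\{2^{k-1}<|y|\le2^k\}},\qquad\mu^*f=\sup_k|K_k|*|f|.$$

Let $\mathcal P$ be the space of real polynomials of degree at most $2D$. For $R\in\mathcal P$, let $R_\nu^\circ$ be its homogeneous part of degree $\nu$, restricted to $S^{n-1}$, minus the mean of that restriction. Define
$$[R]_k=\sum_\nu2^{k\nu}\|R_\nu^\circ\|_\infty,\qquad\|R\|_I=2^{k(I)}\sup_I|\nabla R|.$$
The first seminorm measures the distance from $R$ to the radial polynomials on $|y|\le2^k$. We have $[R]_{k+1}\ge2[R]_k$, and $\|R\|_{\hat I}\ge2\|R\|_I\gtrsim\|R\|_{\hat I}$, where $\hat I$ is the parent of $I$.

We use two standard facts about real polynomials $R$ of degree at most $d$; see [21, Section 2].

* *Van der Corput's estimate.* If $\lambda$ is the largest modulus of a nonconstant coefficient, then $|\int_Xe^{iR}|\le C\lambda^{-1/d}$ when $X$ is the unit cube or a subinterval of $[0,1]$.
* *The sublevel estimate.* The set where $|R|\le\epsilon\sup_X|R|$ has relative measure at most $C\epsilon^c$ in a cube or ball $X$. By rational parametrization, this also holds on $X=S^{n-1}\times S^{n-1}$.

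They imply, for any bounded $\Omega$ and $R\in\mathcal P$,
$$\int_{2^{k-1}}^{2^k}\Big|\int\Omega(\theta)e^{iR(t\theta)}d\sigma(\theta)\Big|^2\frac{dt}t\lesssim\|\Omega\|_\infty^2[R]_k^{-c}.\tag{2.2}$$
Indeed, expand the square, apply van der Corput's estimate in $t$, and apply the sublevel estimate to $R_\nu^\circ(\theta)-R_\nu^\circ(\theta')$, where $\nu$ gives the largest term of $[R]_k$.

For a real polynomial $A$ of one variable with $\deg A\le D$, put $K_k^A(y)=e^{iA(|y|^2)}K_k(y)$. For a sequence $\mathbf F=(F_k)$ define
$$H\mathbf F=\sup_{A,\,a<b}\Big|\sum_{a<k\le b}K_k^A*F_k\Big|,\qquad U_l\mathbf F=\sup_{A,\,a<b}\Big|\sum_{a<k\le b}\mathbb D_{k+l}(K_k^A*F_k)\Big|.$$
Then $H\mathbf F\le\sum_lU_l\mathbf F$. We write $HF$ and $U_lF$ if all $F_k$ equal $F$. Let $\mathbf F^{(J)}=(F-\mathbb E_{k-J}F)_k$ and
$$V_{J,L}F=\sup_k\sup_{[R]_k\le L}\big|(e^{iR}K_k)*(F-\mathbb E_{k-J}F)\big|.$$

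**Lemma 1.** *For $1<p,\varrho<\infty$, $J\ge0$ and $L\ge1$,*
$$\|\mu^*f\|_p\lesssim m\|f\|_p,\qquad\|(HF_\tau)_\tau\|_{L^p(\ell^\varrho)}\lesssim m^2\|(F_\tau)_\tau\|_{L^p(\ell^\varrho)},\tag{2.3}$$
$$\|U_lF\|_2\lesssim2^{m-c|l|}\|F\|_2,\qquad\|H\mathbf F^{(J)}\|_2\lesssim2^{m-cJ}\|F\|_2,\tag{2.4}$$
$$\|V_{J,L}F\|_2\lesssim L^n2^{m-cJ}\|F\|_2.\tag{2.5}$$

Restricting $\epsilon,\epsilon'$ in (1.2) to powers of $2$ costs at most $2\mu^*f$. By monotone convergence, it therefore suffices to bound
$$Tf(x)=\sum_{k\in S(x)}T_kf(x),\qquad T_kf(x)=\int f(x-y)e^{iQ_x(y)}K_k(y)\,dy.$$
Here $Q_x$ is a measurable choice from a finite set of polynomials of degree at most $D$, and $S(x)$ is a measurable choice of interval in a finite range $[k_-,k_+]$. For $\phi\in\mathcal P$ put
$$\rho_k(x,\phi)=[\,Q_x+\phi(x-\cdot)\,]_k.$$
Then $\rho_{k+1}\ge2\rho_k$. For $x\in I$ and $k=k(I)$,
$$\begin{aligned}|\rho_k(x,\phi)-\rho_k(x,\phi')|&\lesssim\|\phi-\phi'\|_I,\\ 2^k|\nabla(\phi-\phi')(x)|&\le\rho_k(x,\phi)+\rho_k(x,\phi').\end{aligned}\tag{2.6}$$
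The second inequality comes from the terms linear in $y$.

**Lemma 2.** *Let $k=k(I)$, $E\subset I$ and $L\ge1$. If $|\{x\in E:\rho_k(x,\phi)<L\}|\le|I|/L$ for every $\phi\in\mathcal P$, then $\|\chi_ET_k\|_{2\to2}\lesssim2^mL^{-c}$.*

Assuming these lemmas, we fix $p$ and a bounded set $G$ of positive measure. We shall find $G'\subset G$ with $|G'|\ge|G|/2$ and
$$\|\chi_{G'}Tf\|_p\lesssim m^3\|f\|_p\quad\text{for all }f.\tag{2.7}$$
Taking for $G$ a bounded subset of $\{|Tf|>\lambda\}$ gives weak type $(p,p)$. Since $p$ is arbitrary, interpolation then proves the Proposition.

We use levels $j\ge j_0$. At level $j$ we put $N=2^{3j}$ and let $J$ be a large multiple of $j$. Once that multiple is fixed, $j_0$ is chosen as a large multiple of $m$. Both multiples depend only on $n,D,p$.

### Step 1. Tops

For $k_-\le k(I)\le k_+$ let
$$E_j(I,\phi)=\{x\in G\cap I:\rho_{k(I)}(x,\phi)<2^j\}.$$
Call $(I,\phi)$ *$j$-dense* if $|E_j(I,\phi)|>2^{-j}|I|$.

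Fix $j$ and let $L=2^{C_1j}$. Go through the cubes in order of decreasing scale. At the cube $I$, select a $j$-dense pair $(I,\phi)$ as a *top* if

* (a) $\|\phi-\phi'\|_I>L$ for every earlier top $(I',\phi')$ with $I\subset I'$, and
* (b) fewer than $N$ earlier tops $(I',\phi')$ satisfy $I\subset7I'$.

Repeat this at $I$ as long as possible. We claim that
$$\sum_{\text{tops}}|I|\le2^{j+1}|G|,\qquad\sum_{\text{tops}}\chi_{3I}\le N.\tag{2.8}$$
If $C_1$ is large, (a), (2.6) and the sublevel estimate give $|E_j(I,\phi)\cap E_j(I',\phi')|\le2^{-4j-1}|I|$ for each earlier top with $I\subset I'$. By (b), each top thus covers a new part of $G$ of measure at least $2^{-j-1}|I|$. This proves the first bound. For the second, apply (b) to the last top for which $3I$ contains a given point.

Let $Z_j=\{\sum_{\text{tops}}\chi_{7I}\ge N\}$, so that $|Z_j|\lesssim2^{-2j}|G|$. Let $\Phi(I)$ be the set of phases of the tops whose cubes contain $I$. It has at most $N$ elements. If $I\not\subset Z_j$ and $(I,\phi)$ is $j$-dense, then $\|\phi-\phi'\|_I\le L$ for some $\phi'\in\Phi(I)$.

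### Step 2. Levels

For $x\in G$, let $\kappa_j(x)$ be the largest $k\ge k_-$ such that $\rho_k(x,\phi)<2^j$ for some $j$-dense $(I,\phi)$ with $I\supset I_k(x)$. If there is no such $k$, put $\kappa_j(x)=k_--1$. These functions are measurable and nondecreasing in $j$. Taking $\phi=0$ shows that $\kappa_j=k_+$ a.e. on $G$ for large $j$.

Let $S_{j_0}(x)=S(x)\cap[k_-,\kappa_{j_0}(x)]$, and $S_j(x)=S(x)\cap(\kappa_{j-1}(x),\kappa_j(x)]$ for $j>j_0$. Then $T=\sum_jT^{(j)}$ on $G$, where $T^{(j)}$ is the sum over $k\in S_j(x)$.

For $x\in G\setminus Z_j$ with $\kappa=\kappa_j(x)\ge k_-$, Step 1 and (2.6) let us choose measurably
$$\phi_x\in\Phi(I_\kappa(x))\quad\text{with}\quad\rho_\kappa(x,\phi_x)\le L':=2^{C_2j}.\tag{2.9}$$

We also record a sparseness property for $j>j_0$. Given $\phi$, let $\mathcal B(\phi)$ consist of the maximal cubes $B$ such that $(B,\phi)$ is $(j-1)$-dense or $k(B)=k_--1$. These cubes partition $\mathbb R^n$. Let $W(\phi)$ be the set of $x\in G$ for which $\rho_k(x,\phi)<2^{j-1}$ for some $k\in(\kappa_{j-1}(x),k_+]$. If $x\in B\in\mathcal B(\phi)$, then every such $k$ exceeds $k(B)$, by the definition of $\kappa_{j-1}$. Hence $x\in E_{j-1}(\hat B,\phi)$, and $(\hat B,\phi)$ is not $(j-1)$-dense. Therefore
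$$|W(\phi)\cap B|\lesssim2^{-j}|B|\qquad(B\in\mathcal B(\phi)).\tag{2.10}$$

### Step 3. One scale at each point

Let $E\subset G\setminus Z_j$, let $k(x)\in S_j(x)$ be measurable on $E$, and put $\mathcal Af(x)=\chi_E(x)T_{k(x)}f(x)$. By (2.3), $\|\mathcal A\|_{r\to r}\lesssim m$ for $1<r<\infty$. We show that
$$\|\mathcal A\|_{2\to2}\lesssim2^{m-cj}\qquad(j>j_0).\tag{2.11}$$

For $x\in E$ and $k=k(x)$ define
$$\mathcal A_0f(x)=T_k\big(e^{i\phi_x}\mathbb E_{k-J}(e^{-i\phi_x}f)\big)(x).$$
If $\phi_x$ comes from the top $(I,\phi)$, then (2.9) gives $|(\mathcal A-\mathcal A_0)f(x)|\le V_{J,L'}(e^{-i\phi}f\chi_{3I})(x)$. By (2.5), (2.8) and the choice of $J$,
$$\|\mathcal A-\mathcal A_0\|_{2\to2}\lesssim2^{m-j}.\tag{2.12}$$

We can write $\mathcal A_0f(x)=\langle f,F_x\rangle$ with $F_x=e^{i\phi_x}b_x$. Here $b_x$ is constant on cubes of scale $k-J$, is $O(2^{m-kn})$, and is supported within distance $C2^k$ of $x$. Thus
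$$\|\mathcal A_0^*g\|_2^2=\iint_{E\times E}g(x)\overline{g(x')}\,\mathcal A_0F_x(x')\,dx'\,dx.$$

*Pairs with $|k(x)-k(x')|<2J$.* Let $E_k=\{x\in E:k(x)=k\}$. Since $k>\kappa_{j-1}$ on $E_k$, Lemma 2 applies with $L=2^{j-1}$ to $E_k\cap I$, for every cube $I$ of scale $k$. The cubes $3I$ have bounded overlap, so (2.12) gives $\|\chi_{E_k}\mathcal A_0\|_{2\to2}\lesssim2^{m-cj}$. These pairs therefore contribute at most $CJ4^m2^{-cj}\|g\|_2^2$.

*The other pairs.* By symmetry, assume $k(x')\le k-2J$, where $k=k(x)$. Fix $x$ and let $\Gamma_x$ be the restriction of $\mathcal A_0F_x$ to these $x'$. It is $O(4^m2^{-kn})$ and is supported within distance $C2^k$ of $x$.

Unless $x'$ lies within $2^{k-2J}$ of the boundary of a cube of scale $k-J$, (2.2) gives
$$|\mathcal AF_x(x')|=|b_x(x')|\,|T_{k(x')}(e^{i\phi_x})(x')|\lesssim4^m2^{-kn}\rho_{k(x')}(x',\phi_x)^{-c}.$$
The relevant boundary points have measure $O(2^{kn-J})$. The points with $\rho_{k(x')}(x',\phi_x)<2^{j-1}$ lie in $W(\phi_x)$, in cubes of $\mathcal B(\phi_x)$ of scale less than $k$. By (2.10), the relevant ones have measure $O(2^{kn-j})$.

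Together with (2.12), this gives $\|\Gamma_x\|_2\lesssim4^m2^{-cj}2^{-kn/2}$. Hence $\|\Gamma_x\|_3\lesssim4^m2^{-cj}2^{-2kn/3}$, and
$$\int|\Gamma_xg|\lesssim4^m2^{-cj}M(|g|^{3/2})(x)^{2/3}.$$
Multiplying by $|g(x)|$ and integrating proves (2.11).

### Step 4. Trees

Join $\phi,\phi'\in\Phi(I)$ if $\|\phi-\phi'\|_I\le1$, and call the connected components *clusters* of $I$. A cluster has diameter at most $N$ in $\|\cdot\|_I$. It is contained in exactly one cluster of each subcube of $I$.

Fix an integer $0\le\nu\le3j$. A *node* is a pair $(I,\mathcal K)$, where $\mathcal K$ is a cluster of $I$ with $2^\nu\le\#\mathcal K<2^{\nu+1}$. It is a predecessor of the node $(I',\mathcal K')$ if $I=\widehat{I'}$ and $\mathcal K\subset\mathcal K'$. Counting elements shows that a node has at most one predecessor. So every node descends from a unique root $\tau=(I_\tau,\mathcal K_\tau)$.

Choose $\phi_\tau\in\mathcal K_\tau$, and let $\mathcal T_\tau$ be the set of cubes of $\tau$ and its descendants. Then
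$$\tau\ne\tau',\quad I\in\mathcal T_\tau,\quad I\subset I_{\tau'}\quad\Longrightarrow\quad\|\phi_\tau-\phi_{\tau'}\|_I>1.\tag{2.14a}$$
Otherwise the node over $I$ descending from $\tau$ would contain $\mathcal K_{\tau'}$, and would also descend from $\tau'$. In particular, roots with intersecting cubes have different phases. With (2.8), this gives
$$\sum_\tau\chi_{I_\tau}\le N,\qquad\sum_\tau|I_\tau|\le2^{j+1}|G|.\tag{2.14b}$$

Define $G'$ by removing from $G$ all the sets $Z_j$ and, for all $j,\nu,\tau$, the points of $I_\tau$ within $C_32^{k(I_\tau)-J}$ of its boundary. Here $C_3$ is a large dimensional constant. By (2.14b), $|G'|\ge|G|/2$.

For $x\in G'$, let $S_{j,\nu}(x)$ be the set of $k\in S_j(x)$ for which the cluster of $\phi_x$ in $I_k(x)$ is a node. It is an interval, and its nodes descend from one root $\tau$. Remove its $J'=(2D+1)J$ smallest and $J'$ largest elements. The removed scales form $2J'$ operators of the type treated in Step 3.

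Call the remaining scales the *core* of $x$. Let $E_\tau$ be the set of $x$ with root $\tau$ and nonempty core. These sets are disjoint. For $x\in E_\tau$ and $k$ in its core,
$$k\le k(I_\tau)-J',\qquad I_{k-J'}(x)\in\mathcal T_\tau.\tag{2.15}$$

At the largest scale of $S_{j,\nu}(x)$, the phases $\phi_x$ and $\phi_\tau$ share a cluster. So (2.6) and (2.9) give
$$\sum_{k\in\text{core}}\rho_k(x,\phi_\tau)\lesssim2^{-J'}(L'+N)\le2^{-2j}.$$
Let $A_x(|y|^2)$ be the spherical mean of $Q_x(y)+\phi_\tau(x-y)$, and put
$$\mathcal H_\tau F(x)=\chi_{E_\tau}(x)\sum_{k\in\text{core}}K_k^{A_x}*F(x).$$
It follows that the core scales contribute
$$\sum_\tau\mathcal H_\tau(e^{-i\phi_\tau}f)+O(2^{-2j}\mu^*f).\tag{2.16}$$

### Step 5. Orthogonality

For each $x\in E_\tau$ and each $k$ in its core, *mark* the cubes of scale $k-J$ that meet the ball $|z-x|\le2^k$. The marked cubes lie in $I_\tau$. Let $Y_\tau$ be their union.

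The *leaves* of $\tau$ are the maximal dyadic cubes that lie in a marked cube and have no marked proper subcube. They partition $Y_\tau$, and each marked cube is a union of leaves. The parent of a leaf always has a marked proper subcube.

Let $F_\tau$ equal the mean of $e^{-i\phi_\tau}f$ on each leaf, and vanish off $Y_\tau$. We claim that
$$\sum_\tau\|F_\tau\|_2^2\le2\|f\|_2^2.\tag{2.17}$$

Let $B\subset B'$ be leaves of distinct roots $\tau,\tau'$. Choose a marked cube $B_0\subsetneq\hat B$ of $\tau$, arising from $(x,k)$. Choose a marked cube of $\tau'$ containing $B'$, arising from $(x',k')$. Then
$$k-J\le k(B)\le k'-J,\qquad|x-x'|\lesssim2^{k'}\le2^{k(I_{\tau'})-J}.$$
Since $x'\in G'$, we get $x\in I_{\tau'}$, and so $I_{k-J'}(x)\subset I_{\tau'}$.

By (2.14a) and (2.15), $\psi=\phi_\tau-\phi_{\tau'}$ satisfies $\|\psi\|_{I_k(x)}\ge2^{J'}$. As $\deg\psi\le2D$,
$$\|\psi\|_B\gtrsim\|\psi\|_{B_0}\gtrsim2^{-2DJ}\|\psi\|_{I_k(x)}\ge2^J.$$
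Thus $|\int_Be^{i\psi}|\lesssim2^{-cJ}|B|$.

The functions $f_\tau=e^{i\phi_\tau}F_\tau$ therefore satisfy $|\langle f_\tau,f_{\tau'}\rangle|\lesssim2^{-cJ}\int|f_\tau f_{\tau'}|$ for $\tau\ne\tau'$. By (2.14b), $\|\sum f_\tau\|_2^2\le2\sum\|f_\tau\|_2^2$. Each $f_\tau$ is an orthogonal projection of $f$, so $\sum\|f_\tau\|_2^2=\langle f,\sum f_\tau\rangle$. This proves (2.17).

We also have $\sup_\tau|F_\tau|\lesssim Mf$. By interpolation, for each $r\in(1,\infty)$ there is $\varrho\in[2,\infty)$ with $\|(F_\tau)\|_{L^r(\ell^\varrho)}\lesssim\|f\|_r$. Since the $E_\tau$ are disjoint and $|\mathcal H_\tau F|\le HF$, (2.3) gives
$$\Big\|\sum_\tau\mathcal H_\tau F_\tau\Big\|_r\lesssim m^2\|f\|_r\qquad(1<r<\infty).\tag{2.18}$$

### Step 6. Conclusion

We first replace $e^{-i\phi_\tau}f$ by $F_\tau$ in (2.16). The error is $\sum_\tau\mathcal H_\tau\beta_\tau$, where $\beta_\tau=e^{-i\phi_\tau}f\chi_{Y_\tau}-F_\tau$. This function has mean zero on every marked cube, so $|\mathcal H_\tau\beta_\tau|\le H\boldsymbol\beta_\tau^{(J)}$.

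By (2.3), (2.4) and (2.14b), the error is a linear operator of norm $O(N2^{m-cJ})$ on $L^2$ and $O(Nm^2)$ on each $L^r$. If $J/j$ is large, interpolation bounds its norm on $L^p$ by $C2^{-j}$.

Next we improve (2.18) for $j>j_0$. We have $E_\tau\subset W(\phi_\tau)$, and the core scales of $x\in E_\tau\cap B$, $B\in\mathcal B(\phi_\tau)$, exceed $k(B)$. Let $U_l^BF$ be defined like $U_lF$, with the restriction $a\ge k(B)$. It is constant on cubes of scale $k(B)-|l|$. So (2.10) gives
$$\int_{E_\tau\cap B}(U_l^BF)^2\lesssim2^{n|l|-j}\int_B(U_lF)^2.$$
Use this for $|l|\le j/(2n)$, and use (2.4) for all $l$. We obtain $\|\mathcal H_\tau F\|_2\lesssim2^{m-cj}\|F\|_2$. By (2.17),
$$\Big\|\sum_\tau\mathcal H_\tau F_\tau\Big\|_2\lesssim2^{m-cj}\|f\|_2.\tag{2.19}$$

There are $3j+1$ values of $\nu$. At the first level, Step 3 and (2.18) yield
$$\|\chi_{G'}T^{(j_0)}\|_{p\to p}\lesssim j_0(Jm+m^2)\lesssim m^3.$$
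For $j>j_0$, interpolate (2.11) and (2.19) with the corresponding $L^r$ bounds. This gives $\|\chi_{G'}T^{(j)}\|_{p\to p}\lesssim j^22^{m-cj}$. These bounds have sum $O(1)$ when $j_0/m$ is large. This proves (2.7), and hence the Proposition and Theorem 1. ∎

## 3. Proofs of Theorems 2 and 3

For Theorem 2 we use Zygmund's extrapolation argument, as in [19]. Since $t^{b/(b+1)}\le2t+2^{-b}$ for $t\ge0$,
$$\|h_b\|_{\Delta_{1+1/b}}\le2\|h_b\|_{\Delta_1}^{b/(b+1)}\lesssim\|h_b\|_{\Delta_1}+2^{-b}.$$
Define $\Omega_a$ in the same way as $h_b$, and let $\tilde\Omega_a$ be $\Omega_a$ minus its mean. Then $\Omega=\sum_a\tilde\Omega_a$ and $\|\tilde\Omega_a\|_{1+1/a}\lesssim\|\Omega_a\|_1+2^{-a}$. The operator $\mathcal C$ is subadditive in the kernel. So Theorem 1 bounds its norm by
$$C\sum_{a,b\ge1}(a+b)^3\big(\|\Omega_a\|_1+2^{-a}\big)\big(\|h_b\|_{\Delta_1}+2^{-b}\big)<\infty.$$
This proves Theorem 2. ∎

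For Theorem 3, take the Fourier transform in $z$. At the frequency $\zeta$, the result is dominated by $\mathcal C(\hat f(\cdot,\zeta))(x)$, formed with the radial factor $h(t)e^{-2\pi i\zeta\cdot\Gamma(t)}$. Our bounds depend on $h$ only through $|h|$. Plancherel's theorem completes the proof. ∎

## 4. Estimates for maximal functions

We now prove Lemma 1. We may restrict $k$ to a finite range and assume $A(0)=0$. The use of martingale differences to control a supremum of multipliers is in the spirit of [12].

**Lemma 3.** *Fix $l$. Let $u_k(x,t)$, $2^{k-1}<t\le2^k$, be finitely many functions with $\mathbb D_{k+l}u_k=u_k$ in the variable $x$. Put*
$$\alpha^2=\sum_k\int\|u_k(x,\cdot)\|_{L^1(dt/t)}^2dx,\qquad\beta^2=\sum_k\int\|u_k(x,\cdot)\|_{L^2(dt/t)}^2dx.$$
*Then, for $0<\vartheta\le1$,*
$$\Big\|\sup_{A,\,a<b}\Big|\sum_{a<k\le b}\int u_k(\cdot,t)e^{iA(t^2)}\frac{dt}t\Big|\Big\|_2\lesssim\vartheta^{-1/2}\alpha^{1-\vartheta}\beta^\vartheta.$$

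*Proof.* Let $A_{[k]}$ be obtained from $A$ by rounding its coefficient of degree $\nu$ down to a multiple of $4^{-k\nu}$, for each $\nu$. These polynomials form a lattice $\mathcal L_k$, and $A_{[k+1]}$ determines $A_{[k]}$. Put $\varrho_0=4D^2$ and $\varrho=\varrho_0/\vartheta$.

By van der Corput's estimate, the functions $e^{iA(t^2)}$, $A\in\mathcal L_k$, have a Gram matrix in $L^2((2^{k-1},2^k],dt/t)$ that is dominated by the convolution kernel $C(1+|\xi|)^{-1/D}$ on $\mathbb Z^D$. This kernel belongs to $\ell^{\varrho_0/2}$. Young's inequality and a $TT^*$ argument give
$$\Big\|\Big(\int_{2^{k-1}}^{2^k}u(t)e^{iA(t^2)}\frac{dt}t\Big)_{A\in\mathcal L_k}\Big\|_{\ell^{\varrho_0}}\lesssim\|u\|_{L^2(dt/t)}.\tag{4.1}$$

Expand
$$e^{iA}=e^{iA_{[k]}}+\sum_{r\ge1}\big(e^{iA_{[k+r]}}-e^{iA_{[k+r-1]}}\big).$$
For $t\le2^k$, the $r$-th term at $t^2$ is $e^{iA_{[k]}(t^2)}$ times a function of size $O(4^{-r})$. That function depends only on $A_{[k+r]}-A_{[k]}$, which takes at most $4^{rD^2}$ values.

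Fix $r\ge0$, and let $v_k(x,\gamma)$, $\gamma\in\mathcal L_{k+r}$, be the integral of $u_k$ against the $r$-th term. By (4.1),
$$\|v_k\|_{\ell^{\varrho_0}}\lesssim2^{-r}\|u_k\|_{L^2(dt/t)},\qquad\|v_k\|_{\ell^\infty}\lesssim2^{-r}\|u_k\|_{L^1(dt/t)}.$$
By Hölder's inequality, $\Sigma=(\sum_k\|v_k\|_{\ell^\varrho}^2)^{1/2}$ satisfies $\|\Sigma\|_2\lesssim2^{-r}\alpha^{1-\vartheta}\beta^\vartheta$.

Starting from $X_k=0$ for large $k$, define downwards
$$X_k(\gamma)=\tilde X_k(\gamma)+\operatorname{Re}v_k(\gamma),\qquad\tilde X_k(\gamma)=\max\{X_{k+1}(\gamma'):\gamma'\in\mathcal L_{k+r+1},\ \gamma'_{[k+r]}=\gamma\}.$$
Let $Z_k=\|X_k^+\|_{\ell^\varrho}$. Then $\operatorname{Re}\sum_{k'\ge k}v_{k'}(A_{[k'+r]})\le Z_k$ for every $A$, and $\|\tilde X_k^+\|_{\ell^\varrho}\le Z_{k+1}$.

We use the smoothness inequality for real $\ell^\varrho$ (see [18]):
$$\|w+v\|_\varrho^2\le\|w\|_\varrho^2+2\langle w^*,v\rangle+(\varrho-1)\|v\|_\varrho^2,$$
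where $w^*$ depends only on $w$ and $\|w^*\|_{\varrho'}=\|w\|_\varrho$. Taking $w=\tilde X_k^+$ gives
$$Z_k^2\le Z_{k+1}^2+2d_k+\varrho\|v_k\|_{\ell^\varrho}^2,\qquad d_k=\langle w^*,\operatorname{Re}v_k\rangle.$$
Since $w$ is constant on cubes of scale $k+l$, the $d_k$ are martingale differences. Also $|d_k|\le Z^*\|v_k\|_{\ell^\varrho}$, where $Z^*=\sup_kZ_k$.

Davis's inequality [6] bounds the $L^1$ norm of the maximal function of a martingale by that of its square function. Hence
$$\|Z^*\|_2^2\lesssim\|Z^*\Sigma\|_1+\varrho\|\Sigma\|_2^2,$$
so $\|Z^*\|_2\lesssim\varrho^{1/2}\|\Sigma\|_2$. Apply this to $\pm v_k$ and $\pm iv_k$, write sums over $(a,b]$ as differences of tails, and sum over $r$. ∎

*Proof of Lemma 1.* Let $S_tF(x)=\int\Omega(\theta)F(x-t\theta)\,d\sigma(\theta)$. Let $\Pi_\nu$ be smooth Littlewood–Paley projections to $|\xi|\sim2^{-\nu}$. We use the standard estimate $\|\mathbb D_k\Pi_\nu\|_{2\to2}\lesssim2^{-|k-\nu|/2}$, together with
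$$\int_{2^{k-1}}^{2^k}\|S_t\Pi_\nu F\|_2^2\frac{dt}t\lesssim\|\Omega\|_\infty^22^{-c|k-\nu|}\|\Pi_\nu F\|_2^2.\tag{4.2}$$
For $\nu\le k$, this is (2.2) with linear $R$, and needs no cancellation. For $\nu>k$ it follows from (1.1).

Apply Lemma 3 to $u_k=h(t)\mathbb D_{k+l}S_tF_k$. With $\vartheta=1$ we obtain
$$\|U_l\mathbf F\|_2^2\lesssim4^m2^{-c|l|}\sum_{k,\nu}2^{-c|k-\nu|}\|\Pi_\nu F_k\|_2^2.\tag{4.3}$$
By (2.1), we also have $\alpha^2\le\sum\|F_k\|_2^2$ and $\beta^2\lesssim4^m\sum\|F_k\|_2^2$. So $\vartheta=1/m$ gives
$$\|U_l\mathbf F\|_2^2\lesssim m\sum_k\|F_k\|_2^2.\tag{4.4}$$

The double sum in (4.3) is $O(\|F\|_2^2)$ if $F_k=F$. It is $O(2^{-c|r|}\|F\|_2^2)$ if $F_k=\mathbb D_{k+r}F$. Since $F-\mathbb E_{k-J}F=\sum_{r\le-J}\mathbb D_{k+r}F$, we get (2.4).

To prove (2.5), partition the sphere into $O((L/\epsilon)^{n-1})$ sets $\omega$ of diameter at most $\epsilon/L$. If $[R]_k\le L$ and $t\le2^k$, then $R(t\theta)$ varies by $O(\epsilon)$ on each $\omega$. Let $S_t^\omega$ be defined with $\Omega\chi_\omega$ in place of $\Omega$. Then
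$$V_{J,L}F\lesssim2^m\epsilon\,MMF+\|h\|_\infty\sum_\omega\sum_{r\le-J}\Big(\sum_k\int_{2^{k-1}}^{2^k}|S_t^\omega\mathbb D_{k+r}F|^2\frac{dt}t\Big)^{1/2}.$$
Use (4.2) for $\nu\le k$ and the trivial bound for $\nu>k$. The last square function then has $L^2$ norm $O(2^{cr}\|\Omega\|_\infty\|F\|_2)$. Choosing $\epsilon=2^{-cJ/n}$ proves (2.5).

For (2.3) we use the theorem of Benedek, Calderón and Panzone [4]. Suppose that a convolution operator with Banach space valued kernel is bounded on some $L^r$, $1<r\le\infty$, and satisfies Hörmander's condition. Then it is bounded on $L^p(\ell^\varrho)$ for $1<p,\varrho<\infty$, with norm controlled by the sum of the two constants.

Take $\varphi\in C_c^\infty$ with integral $1$. Put $\varphi_k=2^{-kn}\varphi(2^{-k}\cdot)$ and $\psi_k=\varphi_{k-1}-\varphi_k$. With $m_1$ a large multiple of $m$, decompose
$$F=(\varphi_{k-m_1}-\varphi_{k+m_1})*F+\sum_{r\notin(-m_1,m_1]}\psi_{k+r}*F.$$
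Inserted in $H$, each term defines a convolution operator with values in $\ell^\infty$, indexed by $(A,a,b)$.

We have $|K_k^A*\Theta|\le|K_k|*|\Theta|$ for any $\Theta$, and $\|K_k\|_1\le1$. For the first term, the $k$-th summand in Hörmander's integral over $|x|>2|y|$ therefore vanishes when $2^{k+m_1}\ll|y|$, and is otherwise $O(\min(1,2^{m_1-k}|y|))$. So its Hörmander constant is $O(m_1)$. Likewise, that of the $r$-th term is $O(|r|)$.

The first term has $L^2$ norm $O(m^2)$. To see this, note that $\sum_k\|F_k\|_2^2\lesssim m_1\|F\|_2^2$ for it, and use (4.4) for $|l|\le m_1$ and (4.3) for $|l|>m_1$. It is thus $O(m^2)$ on $L^p(\ell^\varrho)$.

By (4.3), the $r$-th term has $L^2$ norm $O(2^{m-c|r|})$. By [4] and interpolation, its norm on $L^p(\ell^\varrho)$ is $O(|r|2^{m-c|r|})$. These norms have sum $O(1)$ if $m_1/m$ is large. This proves the second estimate of (2.3).

Finally, write $|K_k|=|K_k|*\varphi_{k-m_1}+\sum_{r\le-m_1}|K_k|*\psi_{k+r}$. The maximal operator of the first term is $O(1)$ on $L^\infty$ and has Hörmander constant $O(m_1)$. That of the $r$-th term is $O(2^{m-c|r|})$ on $L^2$, by (2.2) and Plancherel's theorem. The same argument gives the bound for $\mu^*$. ∎

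## 5. Proof of Lemma 2

The kernel of $T_kT_k^*$ contains two rough radial factors and two rough angular factors. We separate them plane by plane, using rotations.

Let $\Lambda\ge2$. On the half-plane of points $z=z_1+iz_2$ with $z_2>0$, we use two coordinate systems:
$$(\beta_1,\beta_2)=(\arg(z+1),\arg z),\qquad(a,b)=(|z+1|^2,|z|^2).$$
Both have convex range. Let $\chi\ge0$ be supported in $\{z_2\ge\Lambda^{-C},\ |z|\le\Lambda^C\}$, with $\|\chi\|_{C^1}\le\Lambda^C$. On such a region, the coordinate maps and their inverses have derivatives of order at most three bounded by $\Lambda^C$.

**Lemma 4.** *Consider either of the following cases.*

*(i) $(\xi,\eta)=(\beta_1,\beta_2)$. The space $\mathcal F$ consists of the real polynomials in $(z_1,z_2)$ of degree at most $D$, and $\mathcal F_0$ of the constants.*

*(ii) $(\xi,\eta)=(a,b)$. The space $\mathcal F$ is spanned by those polynomials together with $\beta_1,\beta_2$. The subspace $\mathcal F_0$ consists of its elements $A(a)+B(b)$, where $A,B$ are polynomials of degree at most $D$.*

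*Fix a norm on $\mathcal F$. If $\Phi\in\mathcal F$ has distance $\lambda$ from $\mathcal F_0$, then*
$$\Big|\int w_1(\xi)w_2(\eta)e^{i\Phi}\chi\,dz\Big|\le\Lambda^C\lambda^{-c}\|w_1\|_2\|w_2\|_2.$$

*Proof.* We first show that $\partial_\xi\partial_\eta\Phi=0$ implies $\Phi\in\mathcal F_0$. By convexity, $\Phi=\Phi_1(\xi)+\Phi_2(\eta)$ with $\Phi_1,\Phi_2$ real analytic.

In case (i), the polynomial $\Phi$ is then bounded at infinity along every ray from $0$ in the half-plane. Hence it is constant.

In case (ii), $\Phi_1(a)+\Phi_2(b)$ is real analytic and single valued on $\mathbb C\setminus\{0,-1\}$, and is even in $z_2$. By analytic continuation, $\Phi$ has no term $\beta_1$ or $\beta_2$ and is a polynomial even in $z_2$. Since $z_1=(a-b-1)/2$ and $z_2^2=b-z_1^2$, it is a polynomial of degree at most $D$ in $(a,b)$. Therefore $\Phi\in\mathcal F_0$.

Now absorb an element of $\mathcal F_0$ into $w_1,w_2$, so that $\|\Phi\|=\lambda$. We may assume that $\lambda$ exceeds a large power of $\Lambda$. The coordinate vector fields are polynomial vector fields divided by $z_2$. So $z_2^3a^2b^2\partial_\xi\partial_\eta\Phi$ is a polynomial, and by the preceding argument its norm is at least $c\lambda$. By the sublevel estimate, the part of our region where $|\partial_\xi\partial_\eta\Phi|\le2\lambda^{9/10}$ has area at most $\Lambda^C\lambda^{-c}$.

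Divide the $(\xi,\eta)$-plane into squares of side $\delta=\lambda^{-2/5}$. On a square with centre $(\xi_0,\eta_0)$, the phase equals
$$\kappa(\xi-\xi_0)(\eta-\eta_0)+O(\Lambda^C\lambda^{-1/5})$$
up to functions of one variable, where $\kappa=\partial_\xi\partial_\eta\Phi(\xi_0,\eta_0)$. The amplitude, including the Jacobian, is constant up to $O(\Lambda^C\delta)$.

If $|\kappa|\ge\lambda^{9/10}$, Plancherel's theorem bounds the bilinear form on this square by $\Lambda^C\delta\lambda^{-1/20}$. The other squares have total area at most $\Lambda^C\lambda^{-c}$, and on them we use the trivial bound $\Lambda^C\delta$. The norm of the whole form is at most the $\ell^2$ sum of these bounds. ∎

For bounded functions $u_1,u_2$, functions $W_1,W_2$ on the circle, and a measurable family of real polynomials $R_\alpha$ of degree at most $D$, put
$$\mathcal J_\alpha(W_1,W_2)=\int u_1(a)u_2(b)W_1(\alpha+\beta_1)\overline{W_2(\alpha+\beta_2)}e^{iR_\alpha(z)}\chi(z)\,dz.$$

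**Lemma 5.** *Suppose that $|u_1|,|u_2|,|W|\le C$, that $\mathcal E\subset[0,2\pi]$, and that $\int_{\mathcal E}|\mathcal J_\alpha(W,W)|\,d\alpha\ge\Lambda^{-C}$. Then for all $\alpha$ in a subset of $\mathcal E$ of measure at least $\Lambda^{-C}$, there are real polynomials $A,B$ of degree at most $D$ and intervals $I_1,I_2$ such that*
$$\|R_\alpha-A(a)-B(b)\|\le\Lambda^C,\qquad\Big|\int_{I_1}u_1e^{iA}\Big|\ge\Lambda^{-C},\qquad\Big|\int_{I_2}u_2e^{iB}\Big|\ge\Lambda^{-C}.$$

*Proof.* We first show that, if $\|W_1\|_2,\|W_2\|_2\lesssim1$, then
$$\int_0^{2\pi}|\mathcal J_\alpha(W_1,W_2)|\,d\alpha\le\Lambda^C\min\big(\|\widehat{W_1}\|_\infty,\|\widehat{W_2}\|_\infty\big)^c.\tag{5.1}$$
The factors $u_1,u_2$ do not depend on $\alpha$. Replace the absolute value by a unimodular function of $\alpha$ and apply the Cauchy–Schwarz inequality in $z$. The square of the left side is at most
$$\Lambda^C\iint\Big|\int w_1(\beta_1)\overline{w_2(\beta_2)}e^{i(R_\alpha-R_{\alpha'})}\chi\,dz\Big|\,d\alpha\,d\alpha',$$
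where $w_\nu(\beta)=W_\nu(\alpha+\beta)\overline{W_\nu(\alpha'+\beta)}$.

If $R_\alpha-R_{\alpha'}$ has distance at least $\lambda\ge1$ from the constants, use Lemma 4(i). Otherwise, the smooth part of the integrand has $C^1$ norm at most $\Lambda^C\lambda$ in $(\beta_1,\beta_2)$. The inner integral is then at most $\Lambda^C\lambda\|w_1\|_{H^{-1}}\|w_2\|_2$.

We have $\iint\|w_\nu\|_2^2\,d\alpha\,d\alpha'\lesssim1$, and by Parseval's identity
$$\iint\|w_1\|_{H^{-1}}^2\,d\alpha\,d\alpha'\lesssim\sum_{r,l}\frac{|\widehat{W_1}(l)|^2|\widehat{W_1}(l+r)|^2}{1+r^2}\lesssim\|\widehat{W_1}\|_\infty^2.$$
Optimizing in $\lambda$ and using symmetry proves (5.1).

Split the Fourier series of $W$ according to whether a coefficient exceeds a sufficiently large negative power of $\Lambda$. By (5.1), the small coefficients contribute at most half of the assumed lower bound. There are at most $\Lambda^C$ large ones. Hence there are integers $l_1,l_2$ such that
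$$|\mathcal J_\alpha(e^{il_1\cdot},e^{il_2\cdot})|\ge\Lambda^{-C}$$
on a subset of $\mathcal E$ of measure at least $\Lambda^{-C}$. For such $\alpha$, Lemma 4(ii) gives
$$R_\alpha+l_1\beta_1-l_2\beta_2=A(a)+B(b)+\Psi,\qquad\|\Psi\|\le\Lambda^C.$$
This implies the first assertion.

The product of $e^{i\Psi}\chi$ and the Jacobian has Lipschitz norm at most $\Lambda^C$ in $(a,b)$. Approximate it by constants on squares of side $\Lambda^{-C'}$, with $C'$ large. One of these squares $I_1\times I_2$ gives the other two assertions. ∎

*Proof of Lemma 2.* By translation and dilation, assume $I=[0,1)^n$ and $k=0$. Dividing $\Omega$ and $h$ by their suprema accounts for the factor $2^m$, so assume $|\Omega|,|h|\le1$. Write $K_0(y)=g(|y|^2)\Omega(y')$, where $|g|\le2^n$ and $g$ is supported in $[1/4,1]$.

The kernel of $T_0T_0^*$ at $(x,x')$ is
$$\mathcal I(x,x')=\int K_0(y+v)\overline{K_0(y)}e^{iR_v(y)}dy,\qquad v=x-x',\quad R_v(y)=Q_x(y+v)-Q_{x'}(y).$$
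It is bounded, and vanishes for $|v|>2$. By the Hilbert–Schmidt bound, $\|\chi_ET_0\|_{2\to2}^4\lesssim\iint_{E\times E}|\mathcal I|$. It therefore suffices to show that, if this integral is at least $1/\Lambda$, then
$$|\{x\in E:\rho_0(x,\phi)\le\Lambda^C\}|\ge\Lambda^{-C}\quad\text{for some }\phi\in\mathcal P.\tag{5.2}$$
Indeed, the hypothesis of the lemma then forces $L\le\Lambda^C$.

Fix $x'$ with $\int_E|\mathcal I(x,x')|\,dx\ge1/\Lambda$. Write $v=re$ and $y=r(z_1e+z_2\omega)$, where $e,\omega$ are orthonormal and $z_2>0$. Then
$$dv\,dy=r^{2n-1}z_2^{n-2}\,dr\,de\,d\omega\,dz.$$
Identify $\mathbb C$ with a plane in $\mathbb R^n$. The pair $(e,\omega)=(Oe^{i\alpha},O(ie^{i\alpha}))$ is uniformly distributed when $O\in O(n)$ and $\alpha\in[0,2\pi]$ are.

The regions $r<c/\Lambda$ and $z_2<c/\Lambda$ contribute at most $1/(2\Lambda)$. After discarding them, we may replace $z_2^{n-2}$ by a weight $\chi$ as above. For fixed $r$ and $O$, the integral in $z$ is then $\mathcal J_\alpha(W,W)$, with
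$$u_1(a)=g(r^2a),\quad u_2(b)=\overline{g(r^2b)},\quad W(\alpha)=\Omega(Oe^{i\alpha}),\quad R_\alpha(z)=R_v(y).$$

Apply Lemma 5 with $\mathcal E=\{\alpha:x'+v\in E\}$, for those $(r,O)$ at which its hypothesis holds, and rescale. We obtain a set of pairs $(v,\omega)$ of measure at least $\Lambda^{-C}$, with $x'+v\in E$, for each of which there are $A,B$ with the following properties. The polynomial
$$R_v(y)-A(|y+v|^2)-B(|y|^2)\tag{5.3}$$
has oscillation at most $\Lambda^C$ on the unit half-disc spanned by $\pm v$ and $\omega$. Moreover, each of $ge^{iA}$ and $\bar ge^{iB}$ has integral at least $\delta=\Lambda^{-C}$ in modulus over some subinterval of $[1/4,1]$.

Up to errors $\Lambda^C$, there are few such $A$. Suppose $A_1,\dots,A_N$ are among them, with intervals $I_\nu$, and have mutual distances at least $\lambda$ modulo constants. For suitable unimodular $c_\nu$, van der Corput's estimate gives
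$$N\delta\lesssim\Big\|\sum_\nu c_\nu\chi_{I_\nu}e^{iA_\nu}\Big\|_2\lesssim(N+N^2\lambda^{-1/D})^{1/2}.$$
Taking $\lambda=C\delta^{-2D}$ yields $N\lesssim\delta^{-2}$. The same holds for $B$. By pigeonholing, we may thus take $A$ and $B$ independent of $(v,\omega)$, after enlarging $C$.

By Fubini's theorem, there is a set of $v$ of measure at least $\Lambda^{-C}$ for which the good half-discs fill a set of measure at least $\Lambda^{-C}$. All these half-discs contain $0$. The sublevel estimate now shows that the nonconstant coefficients of (5.3) are at most $\Lambda^C$.

Define
$$\phi(z)=-Q_{x'}(x'-z)-B(|x'-z|^2)\in\mathcal P.$$
With $x=x'+v$ and $w=y+v$, the polynomial (5.3) is exactly $Q_x(w)+\phi(x-w)-A(|w|^2)$. Hence $\rho_0(x,\phi)\le\Lambda^C$ for all these $x$. This proves (5.2) and Lemma 2. ∎
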